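# The optimal Hölder exponent for coercive Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a|P|^p-M\le H(t,x,P)\le b|P|^p+M$, with $p>1$ and $0<a<b$. We prove that bounded viscosity solutions of $u_t+H(t,x,Du)=0$ are $C^\alpha$ in space, where $\alpha<1$ solves $p\alpha^{p-1}-(p-1)\alpha^p=a/b$. We construct a solution with exactly this regularity. We also find the optimal exponent in the presence of $L^m$ sources and degenerate diffusion. In one space dimension, the other root of the same equation gives the optimal Sobolev exponent.

## 1. Introduction

### Known results

Chan and Vasseur [7] consider bounded viscosity solutions of $u_t+H(t,x,Du)=0$ in $(0,T)\times\mathbb R^N$, where
$$\Lambda^{-1}|P|^p-\Lambda\le H(t,x,P)\le\Lambda|P|^p+\Lambda,\qquad 1<p<N.$$
They prove Hölder continuity with an unspecified exponent. The strongest related results I know are the following.

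* **First order, bounded source.** Cardaliaguet [3] and Cannarsa–Cardaliaguet [1] treat all $p>1$ using a reverse Hölder inequality. Tracking the constants in [1, §§3–4] gives every space exponent *strictly below* the number $\alpha$ above. That argument degenerates at $\alpha$. The paper [1] also shows that uniform Lipschitz bounds fail, and discusses optimality.
* **Diffusion and unbounded sources.** Degenerate diffusion with $p>2$ is treated in [1, 5, 6]. Cardaliaguet–Silvestre [6] allow sources that are bounded below and lie in $L^m$, $m>1+N/p$. Stokols–Vasseur [13] allow measurable diffusion in divergence form when $m>1+\max(N,2)/p$. A non-coercive extension appears in [12]. These works do not identify the optimal exponent. For non-degenerate diffusion, Cirant [8] proves estimates with exponent $(p-2)/(p-1)$.
* **Sobolev regularity.** Cardaliaguet–Porretta–Tonon [4] prove that $Du\in L^{p(1+\varepsilon)}_{\rm loc}$ for first-order equations. They state the quantification of $\varepsilon$ as an open problem.

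### Setting

Fix $N\ge1$, $p>1$, $q=p/(p-1)$, $0<a\le b$, $M>0$ and $\nu\ge0$. If $\nu>0$, assume $p>2$. Let $Q_R=(-R,0)\times B_R$. For a symmetric matrix $X$, put $\mathcal M^+(X)=\max(0,\lambda_{\max}(X))$ and $\mathcal M^-(X)=\min(0,\lambda_{\min}(X))$.

We consider $u\in C(Q_2)$ with $|u|\le M$ such that
$$u_t+b|Du|^p-\nu\mathcal M^-(D^2u)\ge -M\quad\text{in the viscosity sense},\tag{1}$$
and such that **one** of the following holds:
$$u_t+a|Du|^p-\nu\mathcal M^+(D^2u)\le M\quad\text{in the viscosity sense},\tag{2}$$
$$Du\in L^p_{\rm loc},\qquad u_t+a|Du|^p-\operatorname{div}(A\,Du)\le f\quad\text{in distributions}.\tag{3}$$
In (3), $A(t,x)$ is a measurable matrix of operator norm at most $\nu$, and $\|f\|_{L^m(Q_2)}\le M$ with $1+N/p<m\le\infty$. Under (2) we set $m=\infty$. First-order viscosity subsolutions with continuous source satisfy (3) with $A=0$ [4, Lemma 2.3]. No estimate below depends on the assumed continuity of $u$ quantitatively.

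The function $\chi(z)=pz^{p-1}-(p-1)z^p$ increases from $0$ to $1$ on $[0,1]$. It decreases on $[1,\infty)$ and vanishes at $q$. Let $0<\alpha\le1\le\bar\alpha<q$ be the roots of
$$\chi(z)=a/b.$$
Define
$$\alpha_0=\min\left\{\frac{p(m-1)-N}{p(m-1)+1},\ \frac{p-2}{p-1}\right\},$$
where the first entry is $1$ if $m=\infty$ and the second is omitted if $\nu=0$. For $\gamma\in(0,1]$, write
$$\hat\gamma=\frac{\gamma}{p-(p-1)\gamma}.$$

### New results

**Theorem 1.** If $\alpha\ne\alpha_0$, let $\gamma=\min(\alpha,\alpha_0)$. If $\alpha=\alpha_0$, let $\gamma$ be any number in $(0,\alpha)$. Then every $u$ as above satisfies
$$|u(t,x)-u(t',x')|\le C\left(|x-x'|^\gamma+|t-t'|^{\hat\gamma}\right)\quad\text{in }Q_1,\tag{4}$$
where $C$ depends only on $N,p,a,b,\nu,m,M,\gamma$.

**Theorem 2.**

(i) Let $a<b$. There exist $T>0$, a continuous Hamiltonian $H$, convex in $P$, with $a|P|^p\le H\le b|P|^p$, and a bounded continuous viscosity solution of $u_t+H(t,x,Du)=0$ in $(-T,\infty)\times\mathbb R^N$, such that
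$$u(0,x)=-|x_1|^\alpha\ \text{ for }|x_1|\le1,\qquad u(t,0)\le-ct^{\hat\alpha}\ \text{ for small }t>0,$$
with $c>0$.

(ii) Let $\gamma=\min(\alpha,\alpha_0)<1$, and assume $N\ge2$ if $\nu>0$. Then (4) is false if either power is replaced by a modulus of smaller order.

In the setting of [7] with $\Lambda>1$, we have $a/b=\Lambda^{-2}$ and $\alpha<\alpha_0=1$. Apply Theorem 1 to $u(t_0+\ell^pt,x_0+\ell x)$ with $\ell$ small. This gives (4) on $[\delta,T)\times\mathbb R^N$ with $\gamma=\alpha$, for every $\delta>0$, $p>1$ and $N\ge1$. For $p=2$, the optimal space and time exponents are
$$1-\sqrt{1-\Lambda^{-2}}\qquad\text{and}\qquad\left(\Lambda-\sqrt{\Lambda^2-1}\right)^2.$$

For first-order equations with bounded source, what is new is the endpoint estimate and a solution attaining it. With unbounded sources or degenerate diffusion, the optimal exponent itself is new. I do not decide whether the endpoint holds in the tie $\alpha=\alpha_0$.

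The next theorem answers the question of [4] for the spatial gradient when $N=1$, and gives an upper bound in every dimension. Put $r_*=\bar\alpha/(\bar\alpha-1)\in(p,\infty]$.

**Theorem 3.**

(i) Let $N=1$, $\nu=0$ and $p<r<r_*$. Let $u\in C(Q_2)$, $|u|\le M$, satisfy (1) and (3), assuming only that $f\in L^{r/p}(Q_2)$. Then for $Q'\Subset Q_2$,
$$\int_{Q'}|u_x|^r\le C\Big(1+\int_{Q_2}|f|^{r/p}\Big),\qquad C=C(p,r,a,b,M,Q').$$

(ii) Let $N\ge1$ and $r>r_*$. There are uniformly bounded smooth solutions $u_j$ of $\partial_tu_j+a_j(t,x)|Du_j|^p=0$ in $Q_2$, with $a_j$ smooth and $a<a_j<b$, whose gradients are unbounded in $L^r_{\rm loc}(Q_2)$.

The main new tool is the almost-monotonicity formula of Lemma 5.

## 2. Two Hopf–Lax inequalities

For $c\in\{a,b\}$, put
$$L(s,z)=\frac{|z|^q}{s^{q-1}},\qquad k_c=\frac{(cp)^{1-q}}q.$$
Then $\sup_P(P\cdot v-c|P|^p)=k_c|v|^q$ and $c(qk_c)^p=(q-1)k_c$. In particular, $k_cL$ solves $w_s+c|Dw|^p=0$. We will use the inequality
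$$(X+Y)^q\le(1+\eta)X^q+C\eta^{1-q}Y^q\qquad(X,Y\ge0,\ 0<\eta\le1).\tag{5}$$

Fix $0<\sigma\le\hat\alpha_0$ and set $\vartheta=1/p+\sigma/q$. The condition $\sigma\le\hat\alpha_0$ is equivalent to
$$\sigma\le1-\frac{1+N\vartheta}{m},\qquad\text{and}\qquad\sigma\le1-\frac q2\ \text{ if }\nu>0.\tag{6}$$

**Lemma 4.** There exist $C$ and $s_0\in(0,1/8]$ such that the following hold for $(t,x)\in Q_{3/2}$ and $0<s\le s_0$.

(U) For all $|y-x|\le1/8$ and $0<\eta\le1$,
$$u(t,x)\le u(t-s,y)+(1+\eta)k_aL(s,x-y)+C\eta^{1-q}s^\sigma.$$

(L) There is $y$ with $|y-x|\le\min(1/4,Cs^{1/p})$ such that
$$u(t,x)\ge u(t-s,y)+k_bL(s,x-y)-Cs^\sigma.$$

The shape of the barrier below comes from [6], and the averaging over thickened paths follows the idea of [4, Lemma 2.1]. Here we must keep the exact constants $k_a$ and $k_b$.

*Proof.* Let $W=L$ if $\nu=0$, and let $W(r,z)=r^{1-q}(|z|^2+r)^{q/2}$ if $\nu>0$. For $0<r\le1$ and $c\in\{a,b\}$, we claim that
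$$L\le W\le L+r^\sigma,\qquad \big|k_cW_r+c|k_cDW|^p\big|+\nu|D^2W|\le Cr^{\sigma-1}.\tag{7}$$
If $\nu=0$, the Hessian term is absent, (7) is immediate, and $C^1$ test functions are admissible.

If $\nu>0$, then $q<2$, so $W\le L+r^{1-q/2}$. With $\varrho^2=|z|^2+r$,
$$W_r=-(q-1)(\varrho/r)^q+\tfrac q2r^{1-q}\varrho^{q-2},\qquad |DW|^p=q^p(\varrho/r)^q(1-r/\varrho^2)^{p/2}.$$
The leading terms in $k_cW_r+c|k_cDW|^p$ cancel. The remainder and $|D^2W|$ are bounded by $Cr^{1-q}\varrho^{q-2}\le Cr^{-q/2}$. Now (6) gives (7).

*Proof of (L).* Let
$$I=\min_{|y-x|\le1/4}\big[u(t-s,y)+k_bL(s,x-y)\big].$$
Since $I\le M$, any minimizer satisfies $|y-x|\le Cs^{1/p}$. For $0<r\le s$ and $|z-x|\le1/4$, set
$$\psi(t-r,z)=I-k_bW(r,z-x)-C_1(s^\sigma-r^\sigma).$$
For $C_1$ large, (7) shows that $\psi$ is a strict classical subsolution of the equation in (1). At $r=s$ we have $\psi\le u$. On $|z-x|=1/4$ we have $\psi\le-M$, provided $s_0$ is small. Hence $\psi\le u$ throughout. Taking $z=x$ and $r\to0$ gives $u(t,x)\ge I-C_1s^\sigma$.

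*Proof of (U) under (2).* Let $0<\varepsilon\le s_0$. For $0\le r\le s$ and $|z-y|\le1/4$, set
$$\psi(t-s+r,z)=u(t-s,y)+\omega_\varepsilon+k_aW(r+\varepsilon,z-y)+C_1(r+\varepsilon)^\sigma,$$
where
$$\omega_\varepsilon=\max_{|z-y|\le1/4}\big[u(t-s,z)-u(t-s,y)-k_aL(\varepsilon,z-y)\big]\ge0.$$
For $C_1$ large and $s_0$ small, $\psi$ is a strict classical supersolution of the equation in (2), and $\psi\ge u$ on the parabolic boundary. Thus $u(t,x)\le\psi(t,x)$. By continuity, $\omega_\varepsilon\to0$ as $\varepsilon\to0$, and (U) follows from (7).

*Proof of (U) under (3).* Choose $0\le\phi\in C_c^\infty(B_1)$ with $\int\phi=1$ and $\int_{\{\phi>0\}}|D\phi|^q\phi^{1-q}<\infty$. A normalized high power of a bump function will do. For $0<r<s$, put
$$d=\frac{r(s-r)}s,\qquad R=d^\vartheta,\qquad y_r=y+\frac rs(x-y),\qquad\rho(r,z)=R^{-N}\phi\Big(\frac{z-y_r}R\Big).$$
For small $s_0$, the support of $\rho(r,\cdot)$ lies in $B_{7/4}$. Moreover $\rho_r+\operatorname{div}(\rho V)=0$, where
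$$V=\frac{x-y}s+\dot R\,\frac{z-y_r}R.$$
We have $|\dot R|^q\le d^{q(\vartheta-1)}=d^{\sigma-1}$. If $\nu>0$, then (6) gives $\vartheta\le1/2$, so also $R^{-q}\le d^{\sigma-1}$.

Test (3) with $\rho$, evaluating $u$ and $f$ at time $t-s+r$. In distributions on $(0,s)$,
$$\begin{aligned}
\frac d{dr}\int u\rho&\le\int\Big[\Big(|V|+\nu\frac{|D\rho|}\rho\Big)|Du|-a|Du|^p\Big]\rho+\int f\rho\\
&\le k_a\int\Big(|V|+\nu\frac{|D\rho|}\rho\Big)^q\rho+\int f\rho\\
&\le(1+\eta)k_a\frac{|x-y|^q}{s^q}+C\eta^{1-q}d^{\sigma-1}+\int f\rho,
\end{aligned}$$
where the last step uses (5). Also $\int_0^sd^{\sigma-1}dr\le Cs^\sigma$.

If $m<\infty$, then (6) gives $N\vartheta<m-1$, and Hölder's inequality yields
$$\int_0^s\!\!\int|f|\rho\le C\Big(\int_0^sd^{-N\vartheta/(m-1)}dr\Big)^{1-1/m}\le Cs^{1-(1+N\vartheta)/m}\le Cs^\sigma.$$
If $m=\infty$, this integral is at most $Ms\le Ms^\sigma$.

Finally, $\int u\rho$ tends to $u(t-s,y)$ as $r\to0$ and to $u(t,x)$ as $r\to s$. Integrating in $r$ proves (U). ∎

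## 3. Almost-monotonicity and the proof of Theorem 1

Assume for now that $a<b$, so that $\alpha<1$. Set
$$\beta=\frac1{p-(p-1)\alpha}<1,\qquad\kappa=\hat\alpha=\alpha\beta,\qquad k=\alpha k_a.$$
The equation $\chi(\alpha)=a/b$ reads $\alpha^{p-1}/\beta=a/b$. Since $k_b/k_a=(a/b)^{q-1}$, this gives the first identity below. The second follows from the definition of $\beta$:
$$k=\beta^{q-1}k_b<k_b,\qquad(q-1)(1-\beta)=\beta(1-\alpha).\tag{8}$$

Our aim is to replace $k_a$ in (U) by $k$, which is smaller than the constant in (L). Fix $(t,x)\in Q_1$ and define
$$Z(s)=\max_{|y-x|\le1/8}\big[u(t,x)-u(t-s,y)-kL(s,x-y)\big]_+,\qquad\Phi(s)=s^{-\kappa}Z(s).$$
Note that $0\le Z\le2M$.

**Lemma 5.** There is $s_1\in(0,s_0/2]$ such that, for $0<s\le s_1$ and $0<\delta\le1$,
$$\Phi(s)\le(1+C\delta^2)\,\Phi((1+\delta)s)+C\delta^{1-q}s^{\sigma-\kappa}.\tag{9}$$

*Proof.* We may assume $Z(s)>0$. Let $y$ be a maximizer. Then $kL(s,x-y)\le2M$, so $|y-x|\le Cs^{1/p}$. Apply (L) at $(t-s,y)$ with time step $\delta s$. This gives $y'$ with
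$$u(t-s,y)-u(t-(1+\delta)s,y')\ge k_bL(\delta s,y-y')-Cs^\sigma.$$
If $s_1$ is small, then $|y'-x|\le1/8$. By convexity,
$$|x-y'|^q\le(1+\beta\delta)^{q-1}\big(|x-y|^q+(\beta\delta)^{1-q}|y-y'|^q\big).$$
Put $\eta=1-\big(\frac{1+\beta\delta}{1+\delta}\big)^{q-1}\in(0,1)$. Since $k\beta^{1-q}=k_b$, it follows that
$$kL((1+\delta)s,x-y')\le(1-\eta)kL(s,x-y)+k_bL(\delta s,y-y').$$
Use $y'$ as a competitor in $Z((1+\delta)s)$. The terms containing $y-y'$ cancel, and we obtain
$$Z((1+\delta)s)\ge Z(s)+\eta\,kL(s,x-y)-Cs^\sigma.$$
On the other hand, (U) and $k_a=k/\alpha$ give
$$Z(s)\le\frac{1-\alpha+\eta}\alpha\,kL(s,x-y)+C\eta^{1-q}s^\sigma.$$
Combining the last two inequalities,
$$Z((1+\delta)s)\ge\Big(1+\frac{\alpha\eta}{1-\alpha+\eta}\Big)Z(s)-C\eta^{1-q}s^\sigma.$$
We have $\eta\ge c\delta$, and (8) gives $\eta=\beta(1-\alpha)\delta+O(\delta^2)$. The factor in front of $Z(s)$ is therefore at least $1$ and equals
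$$1+\kappa\delta+O(\delta^2)=(1+\delta)^\kappa+O(\delta^2).$$
Dividing by this factor and by $s^\kappa$ gives (9). ∎

**Lemma 6.** If $\sigma\ne\kappa$, then $Z(s)\le Cs^{\min(\sigma,\kappa)}$ for $0<s\le s_1$.

*Proof.* Suppose first that $\sigma<\kappa$. For $Y(s)=s^{-\sigma}Z(s)$, inequality (9) reads
$$Y(s)\le(1+C\delta^2)(1+\delta)^{\sigma-\kappa}\,Y((1+\delta)s)+C\delta^{1-q}.$$
Fix $\delta$ so small that the coefficient of $Y((1+\delta)s)$ is less than $1$. Iterate until the argument lies in $(s_1,2s_1]$, where $Y\le2Ms_1^{-\sigma}$. This gives $Y(s)\le C$.

Suppose next that $\sigma>\kappa$, and put $\varepsilon=(\sigma-\kappa)/(q+1)$. Define
$$\tau_0=s,\qquad\delta_j=\tau_j^\varepsilon,\qquad\tau_{j+1}=(1+\delta_j)\tau_j,$$
and stop at the first $n$ with $\tau_n>s_1$. Since $\delta_j^{1-q}\tau_j^{\sigma-\kappa}=\delta_j^2$, inequality (9) gives
$$1+\Phi(\tau_j)\le(1+C\delta_j^2)\big(1+\Phi(\tau_{j+1})\big).$$
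Moreover,
$$\delta_{j+1}-\delta_j=\delta_j\big((1+\delta_j)^\varepsilon-1\big)\ge c\delta_j^2.$$
Hence $\sum_{j<n}\delta_j^2\le\delta_n/c\le1/c$, and the product of the factors $1+C\delta_j^2$ is bounded. As $\Phi(\tau_n)\le2Ms_1^{-\kappa}$, we get $\Phi(s)\le C$. ∎

*Proof of Theorem 1.* If $\alpha<\alpha_0$, then $a<b$, and we take $\sigma=\hat\alpha_0>\kappa$. Otherwise $\gamma<\alpha$ and $\gamma\le\alpha_0$. In that case we increase $b$ slightly if necessary, so that $\gamma<\alpha<1$, and take $\sigma=\hat\gamma<\kappa$. In both cases Lemma 6 gives
$$u(t,x)\le u(t-s,y)+kL(s,x-y)+Cs^{\hat\gamma}\tag{10}$$
for $(t,x)\in Q_1$, $0<s\le s_1$ and $|y-x|\le1/8$.

By (8), we can fix $\theta\in(0,1/2)$ with $(1+\theta)^qk\le k_b$. For distinct $(t,x),(t',x')\in Q_1$, set
$$s=\theta^{-1}|t-t'|+|x-x'|^{p-(p-1)\gamma},\qquad s'=s+t'-t.$$
Then $|s'-s|\le\theta s$. Since $u$ is bounded, we may assume that $s$ is small. By (L) at $(t',x')$ with step $s'$, there is $y$ with $|y-x|\le1/8$ and
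$$u(t',x')\ge u(t-s,y)+k_bL(s',x'-y)-Cs^{\hat\gamma}.$$
By (5) and the choice of $\theta$,
$$kL(s,x-y)\le k_bL(s',x'-y)+CL(s,x-x').$$
The definition of $s$ gives $L(s,x-x')\le s^{\hat\gamma}$, because $\frac q{p-(p-1)\gamma}-(q-1)=\hat\gamma$. Together with (10), these inequalities yield
$$u(t,x)-u(t',x')\le Cs^{\hat\gamma}\le C\big(|t-t'|^{\hat\gamma}+|x-x'|^\gamma\big).$$
Exchanging the two points finishes the proof. ∎

## 4. Optimality: proof of Theorem 2

### Part (i)

We reverse time in a Hopf–Lax solution with a cusp as initial datum. We then modify the Hamiltonian so that the reversed shocks become admissible. First let $N=1$, and keep $\beta,\kappa$ from Section 3.

Let $g$ be the even continuous function with $g(0)=0$ and
$$g'(y)=\alpha y^{\alpha-1}\quad(0<y\le1),\qquad g'(y)=\alpha e^{-(1-\alpha)(y-1)}\quad(y\ge1).$$
It is bounded and uniformly continuous, and $(g')^{p-1}$ is strictly convex on $(0,\infty)$. Define $u(0,\cdot)=-g$ and, for $s>0$,
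$$u(-s,x)=-\min_y\big[g(y)+k_aL(s,x-y)\big],\qquad u(s,x)=\min_y\big[-g(y)+k_aL(s,x-y)\big].$$
Then $u$ is bounded, continuous and even in $x$. For $t>0$ it is the Hopf–Lax viscosity solution of $u_t+a|u_x|^p=0$. Choosing $y=y_0t^\beta$ with $y_0$ small gives $u(t,0)\le-ct^\kappa$ for $0<t\le1$.

**Structure for negative times.** Consider the first minimization, with $x\ge0$. Its minimizers lie in $[0,x]$. For $0<y\le x$, the derivative of the minimized expression has the sign of
$$y+aps\,g'(y)^{p-1}-x.$$
This is strictly convex in $y$, so there is at most one positive minimizer.

For $y>0$, the difference $L(s,x)-L(s,x-y)$ is strictly increasing in $x$. Hence $0$ is a minimizer exactly for $x$ in an interval $[0,\Gamma(s)]$, and it is the only minimizer when $x<\Gamma(s)$. Thus the minimizer is unique whenever $|x|\ne\Gamma(s)$.

If $g$ is replaced by $|y|^\alpha$, scaling gives $\Gamma(s)=\xi s^\beta$, since $\alpha\beta=q\beta-q+1=\kappa$. Here $\xi<\infty$, by comparison with $y=x$. Also $\xi>0$, because $k_aqx^{q-1}y\le y^\alpha$ for $0\le y\le x$ when $x$ is small. For $x\le1$, only the values of $g$ on $[0,1]$ matter. So for our $g$ as well,
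$$\Gamma(s)=\xi s^\beta\qquad\text{for }0<s<T:=\xi^{-1/\beta}.$$

For $-T<t<0$, the function $u$ is the maximum of the $C^1$ functions
$$w^y(t,x)=-g(y)-k_aL(-t,x-y),$$
each of which solves $w_t+a|w_x|^p=0$. Call $w^y$ *active* at a point where it equals $u$. Off the curves $|x|=\Gamma(-t)$ the active function is unique. There $u$ is $C^1$ and solves the same equation.

**The shock curves.** Put
$$V(t)=\Gamma'(-t),\qquad G(t,P)=V(t)|P|-k_bV(t)^q.$$
By Legendre duality, $G(t,P)\le b|P|^p$. We have $u(t,\Gamma(-t))=-k_a\xi^q(-t)^\kappa$, and (8) gives $\kappa k_a=\beta^qk_b$. Therefore
$$\frac d{dt}u(t,\Gamma(-t))=k_bV^q.$$
If a $C^1$ function $\varphi$ touches $u$ from below at a point of $x=\Gamma(-t)$, differentiation along the curve gives $\varphi_t-V\varphi_x=k_bV^q$ at that point. Hence
$$\varphi_t+G(t,\varphi_x)=V(\varphi_x+|\varphi_x|)\ge0.\tag{11}$$
An active $w^y$ touches $u$ from below and has $w^y_x\le0$ there. So (11) gives
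$$G(t,w_x^y)=a|w_x^y|^p\quad\text{for every active }w^y\text{ on the curve}.\tag{12}$$
By symmetry, the inequality $\varphi_t+G(t,\varphi_x)\ge0$ and identity (12) also hold on $x=-\Gamma(-t)$.

**The Hamiltonian.** For $-T<t<0$, define $e=(G(t,u_x)-a|u_x|^p)_+$ off the curves and $e=0$ on them. Every limit of $u_x$ at a point of a curve is the derivative of an active $w^y$. Thus $e$ is continuous, by (12). Set
$$H(t,x,P)=\begin{cases}\max\{a|P|^p,\ G(t,P)-e(t,x)\},&t<0,\\ a|P|^p,&t\ge0.\end{cases}$$
This function is convex in $P$ and lies between $a|P|^p$ and $b|P|^p$. As $t\uparrow0$ we have $V\to\infty$, so $G\to-\infty$ locally uniformly in $P$. Hence $H$ is continuous.

For $t<0$ and off the curves, $H(t,x,u_x)=a|u_x|^p$, so $u$ solves the equation. On the curves, the supersolution inequality follows from (11). If $\varphi$ touches $u$ from above there, its space-time gradient equals that of an active $w^y$, and (12) gives $\varphi_t+H(t,x,\varphi_x)=0$.

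The viscosity inequalities extend from $t<0$ to $t=0$ by the standard lemma on extrema at a terminal time [10, §10.2]. So $u$ is a solution on $(-T,\infty)\times\mathbb R$.

For $N>1$, use $u(t,x_1)$ and the same formula for $H$, with $e(t,x_1)$ and $P\in\mathbb R^N$. This proves (i).

### Part (ii)

There is one example for each possible value of the minimum.

*Case $\gamma=\alpha$.* With $u$ from (i) and $\varepsilon$ small, the function $\varepsilon u(\varepsilon^{p-1}(t+\frac12),x)$ is bounded by $M$ in $Q_2$. It satisfies (1), (2), and (3) with $A=0$ and $f=0$. At $(-\frac12,0)$ it attains both powers in (4).

*Case $\gamma=\frac{p(m-1)-N}{p(m-1)+1}$, $m<\infty$.* Let $\sigma=\hat\gamma$, so that $\vartheta=\sigma/\gamma$. Take $0\le\phi\in C_c^\infty(B_1)$ with $\phi(0)>0$, and set
$$u_\varepsilon(t,x)=\varepsilon^\sigma(1+t/\varepsilon)_+^3\,\phi(x/\varepsilon^\vartheta).$$
Since $\partial_tu_\varepsilon\ge0$, inequality (1) holds. Let $f_\varepsilon=\partial_tu_\varepsilon+a|Du_\varepsilon|^p$. As $p(\sigma-\vartheta)=\sigma-1$,
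$$\|f_\varepsilon\|_{L^m(Q_2)}=C_\phi\,\varepsilon^{\sigma-1+(1+N\vartheta)/m}=C_\phi.$$
Multiplying $\phi$ by a small constant makes this at most $M$, so (3) holds with $A=0$. The function $u_\varepsilon$ varies by at least $c\varepsilon^\sigma$ over a distance $\varepsilon^{\sigma/\gamma}$, and also over a time $\varepsilon/2$.

*Case $\gamma=\frac{p-2}{p-1}$, $\nu>0$, $N\ge2$.* We use a time-dependent version of the profile $|x|^\gamma$ from the stationary theory [2]. Let
$$u=c\varrho^\gamma,\qquad\varrho^2=|x|^2+h(t),$$
where $h>0$ is smooth and $0\le h'\le\nu\gamma$. Then $u_t\ge0$, so (1) holds. Since $p(\gamma-1)=\gamma-2$, for small $c$ we have
$$u_t+a|Du|^p\le c\gamma\varrho^{\gamma-2}\Big(\frac{\nu\gamma}2+a(c\gamma)^{p-1}\Big)\le\nu c\gamma^2\varrho^{\gamma-2}\le\nu\min\{\mathcal M^+(D^2u),\Delta u\}.$$
Thus (2) holds, and (3) holds with $A=\nu I$ and $f=0$. Let $h\to\nu\gamma(t+\frac12)_+$ uniformly. The limit equals $c|x|^\gamma$ on $t=-\frac12$ and $c'(t+\frac12)_+^{\gamma/2}$ on $x=0$. Since $\hat\gamma=\gamma/2$, this completes the proof. ∎

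## 5. The Sobolev exponent: proof of Theorem 3

The number $r_*$ is also the exponent in the sharp one-dimensional Gehring lemma of D'Apuzzo and Sbordone [9]. We prove (i) by a rising-sun argument based on Lipschitz truncation. For (ii) we use a staircase laminate, an idea due to Faraco [11].

### Part (i)

We need a chain rule. If $w$ is continuous and $w_t\le g\in L^1_{\rm loc}$ in distributions, then
$$\partial_t\max(w,0)\le g\,\mathbf 1_{\{w>0\}},\qquad\partial_t\min(w,0)\le g\,\mathbf 1_{\{w<0\}}.\tag{13}$$
Indeed, mollification gives $\partial_t\zeta(w)\le\zeta'(w)g$ for every nondecreasing $\zeta\in C^1$. Now let $\zeta'$ converge boundedly and pointwise to the indicator of an open half-line.

**Localization.** Choose $0\le\psi\in C_c^\infty(Q_2)$ with $\psi>2M+1$ on $Q'$. Let $v=\min(u+M+1,\psi)$, and extend $v$ and $f$ by zero to $\mathbb R^2$. Then $v$ is nonnegative, continuous and compactly supported, and $v_x=u_x$ on $Q'$. For some $M_1$ depending only on the data and $\psi$,
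$$v_t+b|v_x|^p\ge-M_1\ \text{ (viscosity)},\qquad v_t+a|v_x|^p\le|f|+M_1\ \text{ (distributions)}.$$
The first inequality holds because a minimum of supersolutions is a supersolution. The second follows from (13) applied to $u+M+1-\psi$. Put $h=|v_x|\in L^p(\mathbb R^2)$ and $F=(|f|+2M_1)\mathbf 1_{Q_2}$.

**Truncation.** For $\lambda>0$, let
$$v^\lambda(t,x)=\min_y\big[v(t,y)+\lambda|x-y|\big],\qquad\Omega=\{v^\lambda<v\}.$$
The function $v^\lambda$ is continuous and $\lambda$-Lipschitz in $x$, and $0\le v^\lambda\le v$. Hence $\Omega\Subset Q_2$, and $h\le\lambda$ a.e. outside $\Omega$. We claim that
$$a\int_\Omega h^p\le b\lambda^p|\Omega|+\int_\Omega F,\qquad\int_\Omega h\ge\lambda|\Omega|.\tag{14}$$

Suppose $\varphi$ touches $v^\lambda$ from below at $(t,x)$, and let $y$ be a minimizer. Then $|\varphi_x(t,x)|\le\lambda$, and a translate of $\varphi$ touches $v$ from below at $(t,y)$. So $v_t^\lambda\ge-b\lambda^p-M_1$ in the viscosity sense. Equivalently, $v^\lambda+(b\lambda^p+M_1)t$ is nondecreasing in $t$. Applying (13) to $v-v^\lambda\ge0$ gives
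$$\partial_t(v-v^\lambda)\le(F+b\lambda^p-ah^p)\mathbf 1_\Omega.$$
Integration over $\mathbb R^2$ proves the first inequality in (14).

For the second, fix $t$ with $v(t,\cdot)\in W^{1,p}$, and let $(x_1,x_2)$ be a component of the corresponding slice of $\Omega$. Every minimizer $y$ satisfies $v^\lambda(y)=v(y)$, so it lies outside this interval. It follows that on $[x_1,x_2]$,
$$v^\lambda(x)=\min\{v(x_1)+\lambda(x-x_1),\ v(x_2)+\lambda(x_2-x)\}.$$
The two lines meet at some $x_0\in[x_1,x_2]$. Since $v(x_0)\ge v^\lambda(x_0)$,
$$\int_{x_1}^{x_2}h\,dx\ge2v(x_0)-v(x_1)-v(x_2)\ge\lambda(x_2-x_1).$$
Summing over components and integrating in $t$ proves the claim.

**A level-set inequality.** Define
$$\Psi_\lambda(h)=ah^p-bp\lambda^{p-1}h+b(p-1)\lambda^p.$$
By (14), $\int_\Omega\Psi_\lambda(h)\le\int_\Omega F$. For $h>0$ we have $\Psi_\lambda(h)=h^p(a-b\chi(\lambda/h))$. So $\Psi_\lambda\ge0$ on $[0,\lambda/\bar\alpha]$ and $\Psi_\lambda\le0$ on $[\lambda/\bar\alpha,\lambda]$. Since $\{h>\lambda\}\subset\Omega$ up to a null set,
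$$\int_{\{\bar\alpha h>\lambda\}}\Psi_\lambda(h)\le\int_\Omega\Psi_\lambda(h)\le\int_\Omega F.$$
The second inequality in (14) also gives $\lambda|\Omega|\le2\int_{\{2h>\lambda\}}h$, and hence $\lambda^p|\Omega|\le2^p\int_{\{2h>\lambda\}}h^p$. Therefore, for any $\varepsilon>0$,
$$\int_{\{\bar\alpha h>\lambda\}}\Psi_\lambda(h)\le2^p\varepsilon\int_{\{2h>\lambda\}}h^p+\int_{\{F>\varepsilon\lambda^p\}}F.\tag{15}$$

**Integration in $\lambda$.** Let
$$J(z)=\int_0^z(a-b\chi(\zeta))\,\zeta^{r-p-1}d\zeta.$$
Integrating by parts and using $\chi'(\zeta)=p(p-1)\zeta^{p-2}(1-\zeta)$, we find
$$J(\bar\alpha)=\frac{bp(p-1)}{r-p}\Big(\frac{\bar\alpha^{r-1}}{r-1}-\frac{\bar\alpha^r}r\Big).$$
This is positive exactly when $r<r_*$. The function $J$ increases on $(0,\alpha)$, decreases on $(\alpha,\bar\alpha)$, and behaves like $az^{r-p}/(r-p)$ near $0$. Hence $J(z)\ge cz^{r-p}$ on $(0,\bar\alpha]$.

Multiply (15) by $\lambda^{r-p-1}$ and integrate over $0<\lambda<R$. Fubini's theorem applies, since $|\Psi_\lambda(h)|\le Ch^p$ on $\{\bar\alpha h>\lambda\}$. With $I_R=\int h^p\min(h,R)^{r-p}<\infty$, we obtain
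$$cI_R\le\int_{\{h>0\}}h^rJ\big(\min(\bar\alpha,R/h)\big)\le C\varepsilon I_R+C_\varepsilon\int F^{r/p}.$$
Choose $\varepsilon$ small, absorb the first term on the right, and let $R\to\infty$. This proves (i).

### Part (ii)

It suffices to treat $N=1$. Write $X=(t,x)$ and $\nabla u=(u_t,u_x)$. The open set
$$\Sigma=\{(E,P):P>0,\ aP^p<-E<bP^p\}$$
is invariant under the linear maps $S_\lambda(E,P)=(\lambda^pE,\lambda P)$. A smooth function with gradient in $\Sigma$ solves an equation of the required form, with coefficient $-u_t/|u_x|^p$.

Since $r>r_*$, we can choose $z\in(\frac r{r-1},\bar\alpha)$, and then $c\in(a,b)$ with $c\chi(z)>a$. Let $\xi=(-c,1)$. The tangent line at $\xi$ to the curve $\lambda\mapsto S_\lambda\xi$ is
$$-E=c(pP-p+1)=c\chi(1/P)P^p.$$
Its portion with $1/z\le P\le1$ lies in $\Sigma$. So for $\lambda>1$ close to $1$, the portion with $1/z\le P\le\lambda$ of the line through $\xi$ and $S_\lambda\xi$ also lies in $\Sigma$. Denote this segment by $[\zeta,S_\lambda\xi]$. Then
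$$\xi=\theta S_\lambda\xi+(1-\theta)\zeta,\qquad\theta=\frac{z-1}{\lambda z-1}.$$
At $\lambda=1$, the function $\theta\lambda^r$ equals $1$ and has derivative $r-\frac z{z-1}>0$. We may therefore fix such a $\lambda$ and some $\theta'<\theta$ with $\theta'\lambda^r>1$. Choose a smooth periodic function $\omega$ with $-\theta\le\omega'\le1-\theta$, such that $\omega'=1-\theta$ on an interval occupying more than a fraction $\theta'$ of the period.

Start with $u_0=\xi\cdot X$ and a nonempty open set $U_0\Subset Q_2$. Suppose $\nabla u_j\in\Sigma$ everywhere and $\nabla u_j=S_\lambda^j\xi$ on an open set $U_j\subset U_0$. Take $\phi\in C_c^\infty(U_j;[0,1])$ equal to $1$ on an open subset of nearly full measure, and set
$$u_{j+1}=u_j+n^{-1}\phi(X)\,\omega\big(n\,S_\lambda^j(S_\lambda\xi-\zeta)\cdot X\big).$$
On $U_j$, the new gradient lies within $O(1/n)$ of the compact segment $S_\lambda^j[\zeta,S_\lambda\xi]\subset\Sigma$. For large $n$ we therefore have:

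* $\nabla u_{j+1}\in\Sigma$ everywhere;
* $|u_{j+1}-u_j|\le2^{-j}$;
* $\nabla u_{j+1}=S_\lambda^{j+1}\xi$ on an open set $U_{j+1}\subset U_j$ with $|U_{j+1}|\ge\theta'|U_j|$.

The functions $u_j$ are uniformly bounded in $Q_2$, while
$$\int_{U_0}|\partial_xu_j|^r\ge(\theta'\lambda^r)^j|U_0|\to\infty.\qquad∎$$

## References

1. P. Cannarsa, P. Cardaliaguet, *Hölder estimates in space-time for viscosity solutions of Hamilton–Jacobi equations*, Comm. Pure Appl. Math. 63 (2010); arXiv:0903.5197.
2. I. Capuzzo Dolcetta, F. Leoni, A. Porretta, *Hölder estimates for degenerate elliptic equations with coercive Hamiltonians*, Trans. Amer. Math. Soc. 362 (2010).
3. P. Cardaliaguet, *A note on the regularity of solutions of Hamilton–Jacobi equations with superlinear growth in the gradient variable*, ESAIM Control Optim. Calc. Var. 15 (2009), 367–376.
4. P. Cardaliaguet, A. Porretta, D. Tonon, *Sobolev regularity for the first order Hamilton–Jacobi equation*, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1411.0227.
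5. P. Cardaliaguet, C. Rainer, *Hölder regularity for viscosity solutions of fully nonlinear, local or nonlocal, Hamilton–Jacobi equations with superquadratic growth in the gradient*, SIAM J. Control Optim. 49 (2011); arXiv:1001.5191.
6. P. Cardaliaguet, L. Silvestre, *Hölder continuity to Hamilton–Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side*, Comm. Partial Differential Equations 37 (2012); arXiv:1110.3900.
7. C. H. Chan, A. F. Vasseur, *De Giorgi techniques applied to the Hölder regularity of solutions to Hamilton–Jacobi equations*, arXiv preprint, November 2014.
8. M. Cirant, *On the improvement of Hölder seminorms in superquadratic Hamilton–Jacobi equations*, arXiv:2208.00082.
9. L. D'Apuzzo, C. Sbordone, *Reverse Hölder inequalities: a sharp result*, Rend. Mat. Appl. 10 (1990).
10. L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.
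11. D. Faraco, *Milton's conjecture on the regularity of solutions to isotropic equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003).
12. M. Griffin-Pickering, A. R. Mészáros, *Hölder continuity for non-coercive Hamilton–Jacobi equations associated to linear control systems*, arXiv:2605.05490.
13. L. F. Stokols, A. F. Vasseur, *De Giorgi techniques applied to Hamilton–Jacobi equations with unbounded right-hand side*, arXiv:1703.01278.
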